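\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}

\title{Packing $b$-branchings without uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Kakimura, Kamiyama, and Takazawa on disjoint $b$-branchings with prescribed indegrees. We first observe that any arc set with the right indegrees is a $b$-branching once it contains a suitable ordinary branching. We then construct these branchings by a direct induction: an arbitrary candidate arc can either be used, or it reveals a cut along which the problem splits in two. The proof needs no submodularity, no uncrossing, and no extremal choice. It does not assume Edmonds' disjoint branchings theorem, which is proved along the way. Finally, we show that the first observation also reduces the maximum-weight $b$-branching problem to a single maximum-weight branching problem.
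\end{abstract}

\section{Introduction}
\label{SECintro}

Edmonds' disjoint branchings theorem \cite{Edm73} is one of the basic packing theorems for digraphs. Kakimura, Kamiyama, and Takazawa \cite{KKT18} extended it to \emph{$b$-branchings}, in which a vertex may receive several arcs. The aim of this paper is to prove their theorem from first principles, by an argument more elementary than the standard proof of Edmonds' theorem itself.

Let $D=(V,A)$ be a digraph, and let $b\in\ZZ_{++}^V$ assign a positive integer to each vertex. For $B\subseteq A$, write $d^-_B(v)$ for the number of arcs of $B$ with head $v$, and $B[X]$ for the set of arcs of $B$ with both ends in $X$. Put $b(X)=\sum_{v\in X}b(v)$. The set $B$ is a \emph{$b$-branching} if
\begin{alignat}{2}
\label{EQdeg}
&d^-_B(v)\le b(v) \quad &&(v\in V),\\
\label{EQsparse}
&|B[X]|\le b(X)-1 \quad &&(\emptyset\neq X\subseteq V).
\end{alignat}
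The packing theorem \cite[Theorem 10]{KKT18} says that disjoint $b$-branchings with prescribed indegrees exist exactly when a degree condition and a cut condition hold.

The proof in \cite{KKT18} adapts Lov\'asz' proof \cite{Lov76} of Edmonds' theorem. It establishes the supermodularity of the cut requirement, divides the vertices into three classes, and takes a minimal tight set meeting these classes in a specified way. It finds an arc in this set by a case analysis. It then shows that the arc can be used, by uncrossing two tight sets and examining when equality holds.

Our proof has two ingredients. First, one counting identity separates the two conditions of the theorem. The cut condition is needed only to pack ordinary branchings, and the degree condition allows us to fill them up with arbitrary arcs. This already removes everything specific to $b$ from the induction.

Second, we pack the branchings without searching for a good arc. We try any arc that could extend one of them. If this destroys the cut condition, then some set $W$ is entered by exactly as many arcs as it requires. We solve the problem with $W$ contracted, and afterwards the problem inside $W$. The cut condition passes to both parts by counting. Thus the submodular inequalities, the minimal tight set, and the uncrossing step of Lov\'asz' proof are not needed either.

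\medskip

We now turn to related work and the origin of the ideas. Besides those in \cite{Edm73,Lov76}, proofs of Edmonds' theorem were given by Fulkerson and Harding \cite{FH76} and, using laminar families of tight sets, by Gabow and Manu \cite{GM98} and Lee and Leston-Rey \cite{LL13}. The step of moving one arc into a branching while keeping the cut condition is taken from this line of work, in particular from \cite{Lov76}. Splitting at a tight set is the method of Halmos and Vaughan \cite{HV50} for Hall's theorem, and obtaining the set from a failed deletion is familiar from proofs of Menger's theorem such as \cite{Gor00}. As we recall them, the algorithms of Tong and Lawler \cite{TL83} and Gabow \cite{Gab95} for packing arborescences also divide a digraph along a minimum cut. We have not been able to consult these two papers, and we claim no priority for that idea. H\"orsch and Szigeti \cite{HS20} split off a strong component to derive reachability packings from Edmonds' theorem.

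The counting identity is of the kind used in \cite[Lemma 6]{KKT18}, and the connection between $b$-branchings and reachability is noted by Takazawa \cite{Tak18}. We are not aware of an earlier use of it to deduce the packing theorem for $b$-branchings from the one for branchings.

\medskip

The paper proceeds as follows. Section \ref{SECpre} fixes notation and states the packing theorem. Section \ref{SECpacking} contains the complete proof and the resulting algorithm. Section \ref{SECweight}, which is not needed for that proof, treats maximum-weight $b$-branchings. Section \ref{SECconcl} closes with two remarks.

\section{Preliminaries}
\label{SECpre}

Digraphs are finite and may have parallel arcs. An arc \emph{enters} $X\subseteq V$ if its head is in $X$ and its tail is not, and $d^-_F(X)$ is the number of arcs of $F\subseteq A$ entering $X$. Loops may be allowed as well: a loop at $v$ counts in $d^-_F(v)$ and is a directed cycle, but it enters no set. A \emph{branching} is an arc set that contains no directed cycle and no two arcs with the same head. We write $[k]=\{1,\ldots,k\}$, and compare vectors componentwise.

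The theorem to be proved is the following.

\begin{theorem}[Kakimura, Kamiyama, and Takazawa \cite{KKT18}]
\label{THMpacking}
Let $D=(V,A)$ be a digraph and $b\in\ZZ_{++}^V$. Let $b_1,\ldots,b_k$ be nonnegative integer vectors on $V$ with $b_i\le b$ and $b_i\neq b$ for all $i\in[k]$. There are pairwise disjoint $b$-branchings $B_1,\ldots,B_k$ with $d^-_{B_i}=b_i$ for all $i\in[k]$ if and only if
\begin{alignat}{2}
\label{EQpackdeg}
&d^-_A(v)\ge \sum_{i=1}^k b_i(v) \quad &&(v\in V),\\
\label{EQpackcut}
&d^-_A(X)\ge |\{i\in[k]\colon b_i(X)=b(X)\neq 0\}| \quad &&(X\subseteq V).
\end{alignat}
\end{theorem}

The case in which $b(v)=1$ for all $v\in V$ is Edmonds' theorem \cite{Edm73}.

\section{Packing disjoint $b$-branchings}
\label{SECpacking}

In this section, we prove two lemmas and combine them into a proof of Theorem \ref{THMpacking}. No outside result is used in the proof.

\subsection{Key lemmas}

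We begin by rewriting the sparsity condition \eqref{EQsparse}. A vertex $v$ is \emph{saturated} by $B\subseteq A$ if $d^-_B(v)=b(v)$.

\begin{lemma}
\label{LEMsat}
An arc set $B$ with $d^-_B\le b$ is a $b$-branching if and only if $d^-_B(X)\ge 1$ for every nonempty set $X$ of saturated vertices. This holds whenever $B$ contains a branching $F$ such that every saturated vertex is the head of an arc of $F$.
\end{lemma}

\begin{proof}
Counting the arcs of $B$ with head in $X$ gives
\[
b(X)-|B[X]|=\sum_{v\in X}\bigl(b(v)-d^-_B(v)\bigr)+d^-_B(X).
\]
All terms on the right are nonnegative. Hence a nonempty set $X$ violates \eqref{EQsparse} exactly when all its vertices are saturated and $d^-_B(X)=0$. Given $F$, no such $X$ exists, since following arcs of $F$ backwards inside $X$ would produce a directed cycle.
\end{proof}

The second lemma supplies the branchings. Suppose that each vertex $v$ has a \emph{list} $I(v)\subseteq[k]$ of colors. For nonempty $X\subseteq V$, let $I(X)=\bigcap_{v\in X}I(v)$ be the set of colors common to $X$. A \emph{good coloring} gives one color each to some of the arcs, so that
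\begin{itemize}
\item[(C1)] on the arcs with head $v$, each color of $I(v)$ appears exactly once and no other color appears, for every $v\in V$;
\item[(C2)] no directed cycle is monochromatic.
\end{itemize}
In this language, the sufficiency part of Edmonds' theorem reads as follows.

\begin{lemma}
\label{LEMcolor}
A good coloring exists if
\begin{align}
\label{EQcut}
d^-_A(X)\ge |I(X)| \quad (\emptyset\neq X\subseteq V).
\end{align}
\end{lemma}

\begin{proof}
We use induction on $|V|+|A|$. If all lists are empty, color nothing. Otherwise, let $j$ be a color in some list. By \eqref{EQcut}, some arc $a=(u,v)$ enters the set of vertices whose lists contain $j$, so that $j\in I(v)\setminus I(u)$. Tentatively delete $a$ from $A$ and $j$ from $I(v)$.

\medskip
\noindent\textbf{Case 1: \eqref{EQcut} still holds.}
Take a good coloring of the smaller instance, and give $a$ the color $j$. Then (C1) holds. So does (C2), because no arc of color $j$ has head $u$.

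\medskip
\noindent\textbf{Case 2: some nonempty set $W$ now violates \eqref{EQcut}.}
Undo the deletions. They lowered the left side of \eqref{EQcut} by at most one and did not raise the right side. Hence $a$ enters $W$, and
\begin{align}
\label{EQtight}
d^-_A(W)=|I(W)|.
\end{align}
Also $W\neq\{v\}$, since for $\{v\}$ both sides were lowered by one. Thus $2\le|W|<|V|$.

Form $D/W$ by deleting $A[W]$ and merging $W$ into one vertex with list $I(W)$. A vertex set of $D/W$ has the same entering arcs and the same common colors as its preimage in $D$. So $D/W$ satisfies \eqref{EQcut}, and it has a good coloring by induction. By (C1) and \eqref{EQtight}, \emph{all} arcs entering $W$ are colored, with distinct colors from $I(W)$.

It remains to color $A[W]$. For nonempty $X\subseteq W$, let $C(X)$ be the set of colors on the arcs from $V\setminus W$ to $X$. There are exactly $|C(X)|$ such arcs, and $C(X)\subseteq I(W)\subseteq I(X)$. Give each $y\in W$ the new list $I(y)\setminus C(\{y\})$. The colors common to $X$ are then $I(X)\setminus C(X)$, and
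\[
d^-_{A[W]}(X)=d^-_A(X)-|C(X)|\ge |I(X)|-|C(X)|=|I(X)\setminus C(X)|.
\]
By induction, $(W,A[W])$ has a good coloring for the new lists.

Together, the two colorings satisfy (C1): a vertex outside $W$ gets its colors from the first, and $y\in W$ gets $C(\{y\})$ from the first and the rest of $I(y)$ from the second. A monochromatic directed cycle would either lie in $A[W]$, or yield a nonempty monochromatic closed directed walk in $D/W$. Both are impossible, so (C2) holds.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem \ref{THMpacking}]
Define $I(v)=\{i\in[k]\colon b_i(v)=b(v)\}$. Since $b$ is positive and $b_i\le b$, the right side of \eqref{EQpackcut} equals $|I(X)|$ for $X\neq\emptyset$, and zero for $X=\emptyset$. Thus \eqref{EQpackcut} is the same as \eqref{EQcut}.

Suppose that $B_1,\ldots,B_k$ exist. By Lemma \ref{LEMsat}, a nonempty set $X$ is entered by an arc of $B_i$ for each $i\in I(X)$. As the $B_i$ are disjoint, both \eqref{EQpackdeg} and \eqref{EQcut} follow.

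Conversely, assume \eqref{EQpackdeg} and \eqref{EQcut}. Take a good coloring by Lemma \ref{LEMcolor}, and let $F_i$ be the branching formed by the arcs of color $i$. By (C1), $d^-_{F_i}(v)$ is one if $b_i(v)=b(v)$ and zero otherwise, and so $d^-_{F_i}\le b_i$. By \eqref{EQpackdeg}, at least $\sum_{i=1}^k(b_i(v)-d^-_{F_i}(v))$ arcs with head $v$ are uncolored. Hand out these arcs arbitrarily to obtain disjoint sets $B_i\supseteq F_i$ with $d^-_{B_i}=b_i$. Every vertex saturated by $B_i$ is the head of an arc of $F_i$, and hence $B_i$ is a $b$-branching by Lemma \ref{LEMsat}.
\end{proof}

\subsection{Algorithm for constructing the packing}

The proof also gives the strongly polynomial solvability in \cite[Theorem 11]{KKT18}. Maximum flows suffice for this, in place of general submodular function minimization.

\begin{theorem}
Condition \eqref{EQpackcut} can be tested with $|V|$ maximum flow computations. If \eqref{EQpackdeg} and \eqref{EQpackcut} hold, then $B_1,\ldots,B_k$ can be found in strongly polynomial time, with at most $|V|+|A|$ maximum flow computations.
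\end{theorem}

\begin{proof}
We use a standard auxiliary network. Give each arc of $D$ capacity one. Add a source $s$ and, for each $i\in[k]$, a vertex $s_i$, an arc $(s,s_i)$ of capacity one, and an arc $(s_i,y)$ of infinite capacity for each $y\in V$ with $i\notin I(y)$. Among the cuts whose sink side meets $V$ in $X\neq\emptyset$, the least capacity is $d^-_A(X)+k-|I(X)|$. Hence one maximum $s$--$v$ flow either verifies \eqref{EQcut} for all $X$ containing $v$, or finds a violating set. This proves the first claim.

In the proof of Lemma \ref{LEMcolor}, a violating set must contain the head of $a$, so each step needs one flow. Case 1 removes an arc, and Case 2 creates two instances with disjoint arc sets. Thus Case 1 occurs at most $|A|$ times. Case 2 splits the quantity $|V|-1$ into the two positive parts $|V|-|W|$ and $|W|-1$, and so it occurs fewer than $|V|$ times.
\end{proof}

\section{Maximum-weight $b$-branchings}
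\label{SECweight}

In this section, we apply the same lemmas to the problem that is solved in \cite{KKT18} by a multi-phase greedy algorithm. Let $w\in\RR_+^A$ be nonnegative arc weights. For each vertex $v$, order the arcs with head $v$ by nonincreasing weight. Let $L_v$ consist of the first $b(v)-1$ of them, or of all of them if there are fewer. Let $t(v)$ be the weight of the $b(v)$-th arc, or zero if there is none. For an arc $a$ with head $v$, define $w'(a)=\min\{w(a),t(v)\}$.

\begin{theorem}
\label{THMweight}
It holds that
\[
\max\{w(B)\colon B \mbox{ is a $b$-branching}\}
=\sum_{v\in V}w(L_v)+\max\{w'(F)\colon F \mbox{ is a branching}\}.
\]
\end{theorem}

\begin{proof}
Let $B$ be a $b$-branching. By Lemma \ref{LEMsat}, we may apply Lemma \ref{LEMcolor} to $(V,B)$ with one color, listed at the saturated vertices. This gives a branching $F\subseteq B$ whose heads are exactly the saturated vertices. If $v$ is not saturated, the arcs of $B$ with head $v$ weigh at most $w(L_v)$ in total. If $v$ is the head of $a\in F$, they weigh at most $w(L_v)+w(a)$, and also at most $w(L_v)+t(v)$. Summing over $v$ gives $w(B)\le\sum_v w(L_v)+w'(F)$.

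Conversely, let $F$ be a branching, and start with $B=\bigcup_v L_v$. For each $a\in F$, say with head $v$, add $a$ to $B$ if $a\notin L_v$. Otherwise add the $b(v)$-th arc with head $v$, if there is one. In each case the weight grows by $w'(a)$. In the end, $F\subseteq B$, $d^-_B\le b$, and only heads of arcs of $F$ are saturated. So $B$ is a $b$-branching by Lemma \ref{LEMsat}, and its weight is $\sum_v w(L_v)+w'(F)$.
\end{proof}

The sets $L_v$ and the values $t(v)$ can be computed by linear-time selection. A maximum-weight branching can be found in $\mathrm{O}(|A|+|V|\log|V|)$ time \cite{GGST86}. The same bound therefore holds for $b$-branchings, whereas the bound in \cite{KKT18} is $\mathrm{O}(|V||A|)$.

\section{Concluding remarks}
\label{SECconcl}

We have proved the packing theorem for $b$-branchings from one counting identity and one induction. The proof shows that, in each $B_i$, only one arc per saturated vertex has to be chosen with care. All the other arcs are arbitrary.

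We also remark on why uncrossing can be avoided. Lov\'asz' argument must exhibit an arc that is compatible with all tight sets at once, and for this it has to know how they intersect. In Lemma \ref{LEMcolor}, a tight set that blocks the chosen arc makes the instance smaller instead, and so two tight sets never have to be compared.

\begin{thebibliography}{99}

\bibitem{Edm73}
J. Edmonds: Edge-disjoint branchings, in R. Rustin, ed., \emph{Combinatorial Algorithms}, Algorithmics Press, 1973, 91--96.

\bibitem{FH76}
D. R. Fulkerson and G. C. Harding: On edge-disjoint branchings, \emph{Networks}, 6 (1976), 97--104.

\bibitem{Gab95}
H. N. Gabow: A matroid approach to finding edge connectivity and packing arborescences, \emph{Journal of Computer and System Sciences}, 50 (1995), 259--273.

\bibitem{GGST86}
H. N. Gabow, Z. Galil, T. Spencer, and R. E. Tarjan: Efficient algorithms for finding minimum spanning trees in undirected and directed graphs, \emph{Combinatorica}, 6 (1986), 109--122.

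\bibitem{GM98}
H. N. Gabow and K. S. Manu: Packing algorithms for arborescences (and spanning trees) in capacitated graphs, \emph{Mathematical Programming}, 82 (1998), 83--109.

\bibitem{Gor00}
F. G\"oring: Short proof of Menger's theorem, \emph{Discrete Mathematics}, 219 (2000), 295--296.

\bibitem{HV50}
P. R. Halmos and H. E. Vaughan: The marriage problem, \emph{American Journal of Mathematics}, 72 (1950), 214--215.

\bibitem{HS20}
F. H\"orsch and Z. Szigeti: Reachability in arborescence packings, arXiv:2006.16190, 2020.

\bibitem{KKT18}
N. Kakimura, N. Kamiyama, and K. Takazawa: The $b$-branching problem in digraphs, arXiv:1802.02381, 2018.

\bibitem{LL13}
O. Lee and M. Leston-Rey: A faster algorithm for packing branchings in digraphs, arXiv:1306.3480, 2013.

\bibitem{Lov76}
L. Lov\'asz: On two minimax theorems in graph, \emph{Journal of Combinatorial Theory, Series B}, 21 (1976), 96--103.

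\bibitem{Tak18}
K. Takazawa: The $b$-bibranching problem: TDI system, packing, and discrete convexity, arXiv:1802.03235, 2018.

\bibitem{TL83}
P. Tong and E. L. Lawler: A faster algorithm for finding edge-disjoint branchings, \emph{Information Processing Letters}, 17 (1983), 73--76.

\end{thebibliography}

\end{document}
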